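# Mode Connectivity in Two-Layer Neural Networks is PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of deciding whether two global minima of the training loss of a neural network are joined by a path of low loss, known as *mode connectivity*. We prove that it is PSPACE-complete, already for two inputs, one output and one hidden layer of ReLU neurons. Two interpolating networks of width $k$ can always be connected without loss at width $2k$, and they can always be connected at width $k$ through the best constant predictor. We show that both guarantees are optimal at the same time: for every $\varepsilon>0$, it is PSPACE-hard to tell whether there is a zero-loss path at width $k$, or whether every path at width $(2-\varepsilon)k$ contains a network that explains less than an $\varepsilon$-fraction of the variance of the labels. We also construct connected minima between which every low-loss polygonal path has exponentially many segments. With a single input, six additional neurons always suffice for a zero-loss path.

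## 1 Introduction

The training loss of a neural network is not convex, and different runs of an optimizer end in different minima. Nevertheless, Garipov et al. [13] and Draxler et al. [9] observed that these minima are usually joined by a path on which the loss hardly rises. Often two line segments or one quadratic curve are enough. This raises a basic question, posed for instance by Nguyen, Bréchet and Mondelli [20]: when are two solutions connected?

The known answers are sufficient conditions. One kind asks for about as many neurons as there are data points [19, 22]. Another, due to Kuditipudi et al. [18] and relaxed in [20], is *dropout stability*: the loss remains low when half of the neurons are removed. On the negative side, there are examples of disconnected minima, even in overparameterized networks [11, 18, 19]. These results leave open whether connectivity has any efficiently checkable characterization. They also leave open whether connected minima are always joined by a simple path.

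We answer the second question in the negative, and the first as well unless $\mathsf{NP}=\mathsf{PSPACE}$. Deciding mode connectivity is PSPACE-complete for two-layer ReLU networks with two inputs and one output. It stays hard if the path may use almost twice as many neurons, may incur almost the loss of a constant predictor, and may start and end at arbitrary reparameterizations of the given networks. To our knowledge, not even NP-hardness of the exact problem was known.

The main difficulty lies in the additional neurons. The planar hardness reductions for training in [5, 12] give the network exactly as many neurons as the gadgets consume. Here almost half of the neurons are free, their weights are unbounded, and the data is fit only very roughly. We show that such a network still encodes a sparse approximate solution of a prescribed linear system.

**Outline.** Section 2 defines the problem and Section 3 states the results. We discuss their scope in Section 4 and earlier work in Section 5. Section 6 sketches the reduction. Membership and hardness are proved in Sections 7 and 8, the lower bound on paths in Section 9, and the result on one input in Section 10.

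## 2 Preliminaries

**Networks and Loss.** Let $\mathrm{ReLU}(x)=\max\{0,x\}$.

**Definition 1.** A *network* of *width* $m$ with $d$ inputs is a parameter vector $\theta$ consisting of $c_0\in\mathbb R$ and of $m$ *neurons* $(a_i,b_i,c_i)\in\mathbb R^d\times\mathbb R\times\mathbb R$. It computes
$$f_\theta(p)=c_0+\sum_{i=1}^m c_i\,\mathrm{ReLU}(a_i\cdot p+b_i).$$
Neuron $i$ is *idle* if $c_i=0$. Otherwise $(a_i,b_i)$ is a *feature* of $\theta$. We regard $\theta$ as a network of any larger width by appending neurons whose parameters are zero.

A *data set* $D$ is a finite set of points $p\in\mathbb Q^d$ with labels $Y\in\mathbb Q$, not all labels being equal. With $\bar Y$ the mean label, the *loss* is the normalized squared error
$$L(\theta)=\frac{\sum_{(p;Y)\in D}(f_\theta(p)-Y)^2}{\sum_{(p;Y)\in D}(\bar Y-Y)^2}.$$
Thus the best constant predictor has loss $1$. A network *interpolates* if its loss is $0$.

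**Mode Connectivity.** A *path of width $m$* is a continuous map from $[0,1]$ to the networks of width $m$. Its loss is the largest loss of a network on it.

**Definition 2.** Mode-Conn is the following decision problem.

- **Input:** A data set $D$, rational networks $\theta_A,\theta_B$ of the same width $m$, and a rational threshold $L_0\ge0$.
- **Question:** Is there a path of width $m$ and loss at most $L_0$ from $\theta_A$ to $\theta_B$?

Two kinds of path always exist. The second is the dropout construction of [18].

**Observation 3.** *Any two interpolating networks $\theta_A,\theta_B$ of width $k$ are joined by a path of width $k$ and loss at most $1$, and by a path of width $2k$ and loss $0$.*

*Proof.* The loss is convex in the output layer $(c_0,\dots,c_m)$, and $(a_i,b_i)$ can be changed freely while neuron $i$ is idle. For the first path, move the output layer to $(\bar Y,0,\dots,0)$, replace the hidden layer, and move to the output layer of $\theta_B$. For the second, copy the hidden layer of $\theta_B$ into the $k$ new neurons and move the output layer over to this copy. Repeat this to bring $\theta_B$ into the first $k$ neurons, and reset the others. ∎

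## 3 Results

Our main theorem says that it is hard to improve on both guarantees of Observation 3, even when a perfect path exists.

**Theorem 4.** *Mode-Conn is PSPACE-complete. Moreover, fix $\varepsilon\in(0,1)$. Given a data set and two interpolating networks $\theta_A,\theta_B$ of width $k$, it is PSPACE-hard to distinguish the following cases.*

- ***Yes:*** *There is a path of width $k$ and loss $0$ from $\theta_A$ to $\theta_B$.*
- ***No:*** *Every path of width at most $(2-\varepsilon)k$, from any network computing $f_{\theta_A}$ to any network computing $f_{\theta_B}$, has loss greater than $1-\varepsilon$.*

*This holds even if*

- *there are two inputs and all labels are $0$ or $1$,*
- *all numbers in the instance have polynomially bounded numerators and denominators, and*
- *every network of loss at most $1-\varepsilon$ has width at least $(1-\varepsilon)k$.*

The same construction gives a geometric statement that needs no complexity assumption. The *total degree* of a piecewise polynomial path is the sum of the degrees of its pieces, each piece counting at least once. For a polygonal path, this is the number of segments.

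**Theorem 5.** *Fix $\varepsilon\in(0,1)$. For every $n$ there is a Yes-instance as in Theorem 4, of size $n^{O(1)}$, with the following property. Every piecewise polynomial path of width at most $(2-\varepsilon)k$ and loss at most $1-\varepsilon$, from a network computing $f_{\theta_A}$ to a network computing $f_{\theta_B}$, has total degree at least $2^n/n^{O(1)}$.*

The gap in Theorem 4 requires the second input.

**Theorem 6.** *With one input, any two interpolating networks of width $k$ are joined by a path of width $k+6$ and loss $0$.*

## 4 Discussion

**Certificates of Connectivity.** Dropout stability is a certificate: one names the neurons to keep and checks the loss. By Theorem 4, no system of polynomially checkable certificates covers all connected pairs unless $\mathsf{NP}=\mathsf{PSPACE}$. This remains true if a certificate only has to guarantee a path of width $(2-\varepsilon)k$ and loss $1-\varepsilon$.

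**The Dropout Rate.** Regard the networks of a No-instance as networks of width $m=\lfloor(2-\varepsilon)k\rfloor$. They keep loss $0$ when all but $k$ neurons are removed, and $k/m$ can be made arbitrarily close to $1/2$. Yet the barrier between them is almost as high as possible. So the fraction of neurons that dropout stability allows us to keep cannot be raised above $1/2$.

**Symmetries.** Barriers between trained networks are often attributed to permutations of the neurons [10]. Our barriers depend only on the two functions. They survive permuting, rescaling and splitting neurons.

**Loss Function.** The zero-loss question is the same for all nonnegative losses that vanish exactly at a perfect fit, so it is PSPACE-complete for all of them. We prove the gap for the squared loss. Most of our labels are $0$, so the normalization by the variance matters: in plain mean squared error the gap is inverse polynomial. Our proof does not cover the hinge or cross-entropy loss.

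**Worst Case and Practice.** Our instances are artificial, and we make no attempt to keep the exponents in their size small. The results do not contradict the experiments. They show that an explanation of simple connecting paths must use something about the data, the optimizer or the amount of redundancy.

## 5 Related Work

**Connectivity of Minima.** Freeman and Bruna [11] bound the barrier by a quantity that vanishes as the width grows; see Baturin [4] for recent bounds of this type. Under suitable assumptions, a width of about the number of data points removes spurious valleys [22] and makes all sublevel sets connected [19]. Shevchenko and Mondelli [21] prove dropout stability for wide networks trained by stochastic gradient descent. Kim, Mishkin and Pilanci [17] describe how the connectivity of regularized optima changes with the width, through a cardinality-constrained convex problem. Zhao et al. [23] suggest the degree and the number of segments of a path as measures of how easily two minima are connected. Theorem 5 gives an exponential lower bound for both.

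The closest earlier result is that of Kuditipudi et al. [18]. For every width, they give a data set generated by two neurons whose global minima are disconnected. They do not address the complexity of deciding connectivity, or lower bounds on the paths that do exist.

**Complexity of Training.** Training a two-layer ReLU network with one output is in NP by the algorithm of Arora et al. [2], and it is NP-hard with two inputs [12]. With two outputs it is $\exists\mathbb R$-complete, as shown by Bertschinger et al. [5]. We use their technique of storing a real number in a stripe of parallel breaklines and imposing linear equations by data in the intersections of stripes. Their analysis needs an exact fit and an exact budget of neurons. Section 8.4 gives an analysis that needs neither.

**Reconfiguration and Sparse Vectors.** Hardness of approximation for discrete reconfiguration problems was established through PCP-type theorems for PSPACE [14, 15]. Hirahara and Ohsaka [16] proved that set cover reconfiguration is PSPACE-hard to approximate within any factor below $2$, after NP-hardness had been shown in [14]. We use two ideas from this line of work. One is to keep several encoded copies of a state and update one at a time. The other is that fewer than two labels per block on average forces many blocks to have exactly one label.

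Using sparsity to test that a matrix has rank one appears in Bhattiprolu et al. [6], and the product test that we use goes back to [3]. Our reduction does not rely on a PCP theorem.

## 6 Proof Ideas

We reduce from reachability in an exponentially large graph that is given by a circuit.

**Sparse Solutions.** We first encode the graph in a homogeneous linear system. Some of its variables are *priced*. Each vertex gives a solution with $Q$ nonzero priced variables, and an edge can be traversed with slightly more than $Q$. Conversely, a normalized approximate solution with noticeably fewer than $2Q$ determines a vertex up to distance two.

**Stripes.** Each variable becomes the height of a thin stripe in the plane, made of four neurons. Data points with label $0$ in the intersections of stripes impose the equations. A priced variable is tied to many further stripes, so that the width is essentially proportional to the number of nonzero priced variables. The label $1$ occurs only on the stripe of one variable $s$. Since the system is homogeneous, any nonzero value of $s$ can be normalized to $1$. This is the source of the gap in the loss.

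**Walls.** Spare neurons could be used to cheat at the intersections. To prevent this, we place many long vertical *walls* of zero-labelled data far away. Two lines with different slopes come close on at most one wall. So there is a wall on which breaklines can cancel only if they are almost parallel. Then they also cancel almost everywhere near the intersections.

**Paths.** We decode a network from the slopes of its breaklines alone. The decoded set of priced variables can only grow under a small perturbation of the parameters. Hence the decoded vertex cannot jump to another component of the graph.

## 7 PSPACE-Membership

We use Canny's theorem [7, 8]: given a set defined by polynomial equations and inequalities of bounded degree with rational coefficients, and two rational points in it, one can decide in polynomial space whether a path in the set joins the points.

**Proposition 7.** *Mode-Conn is in PSPACE.*

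*Proof.* For each neuron $i$ and data point $p$, introduce a variable $r_{i,p}$ with
$$r_{i,p}\ge0,\qquad r_{i,p}\ge a_i\cdot p+b_i,\qquad r_{i,p}\,(r_{i,p}-a_i\cdot p-b_i)=0.$$
This forces $r_{i,p}=\mathrm{ReLU}(a_i\cdot p+b_i)$, and $L(\theta)\le L_0$ becomes an inequality of degree four. The resulting set is the graph of a continuous function over $\{\theta:L(\theta)\le L_0\}$, so the two sets are homeomorphic. Reject if an endpoint has loss above $L_0$, and otherwise apply Canny's theorem. ∎

## 8 PSPACE-Hardness

Fix $\varepsilon\in(0,1)$ and put $\gamma=1/\lceil7/\varepsilon\rceil$. Section 8.1 collects two facts about networks, and Section 8.2 constructs the linear system. We turn the system into a data set in Section 8.3 and analyze the networks of low loss in Section 8.4. Section 8.5 completes the proof.

### 8.1 Geometry of Networks and Paths

All paths that we construct come from the following standard moves, see [18, 20].

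**Lemma 8.** *If two interpolating networks of width $m$ together have fewer than $m$ distinct features, then they are joined by a polygonal path of width $m$ and loss $0$.*

*Proof.* List the features of both networks. Two linear moves preserve the computed function: changing $(a_i,b_i)$ for an idle neuron, and shifting output weight between two neurons with the same $(a_i,b_i)$.

In each network, merge duplicate features and load the missing ones into idle neurons. Each listed feature now has its own neuron, and at least one further neuron is idle. A feature can be transferred to this spare neuron together with its output weight. By such transfers we arrange the features in the order of the list. We then set all other neurons to zero.

The two hidden layers now agree, and every network on the segment between the two output layers interpolates. ∎

For the rest of Section 8, networks have two inputs $(x,y)$. A neuron with $a_i\ne0$, idle or not, has the *breakline* $a_i\cdot p+b_i=0$. If the breakline is not vertical, put
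$$\lambda_i(p)=\frac{a_i\cdot p+b_i}{a_{i,2}},\qquad \kappa_i=c_i\,|a_{i,2}|.$$
Then $\lambda_i(p)$ is the signed vertical distance of $p$ from the breakline.

Near a point $q$ that lies on no breakline, $f_\theta$ agrees with an affine function $F_q\colon\mathbb R^2\to\mathbb R$. If $q'$ is another such point, vertically above $q$, then
$$F_{q'}-F_q=\sum_{i}\kappa_i\lambda_i, \tag{1}$$
where $i$ ranges over the neurons whose breakline meets the segment $qq'$. Indeed, on the way up such a neuron switches on if $a_{i,2}>0$ and off if $a_{i,2}<0$. In both cases the change is $\kappa_i\lambda_i$.

For an affine function, vector or matrix, $\|\cdot\|$ denotes the largest absolute value of a coefficient.

### 8.2 Preparing the Reduction

Let $G$ be an undirected graph on $\{0,1\}^n$. It is given by a circuit $\Gamma$ of binary NAND gates such that $\Gamma(u,u')=1$ if and only if $u$ and $u'$ are equal or adjacent. Deciding whether two given vertices $u_A,u_B$ lie in the same component is PSPACE-hard. To see this well-known fact, take the configuration graph of a deterministic polynomial-space machine with a unique accepting configuration, in which it halts, and forget the directions. Every configuration has at most one successor, so the component of the accepting configuration consists of the configurations that lead to it.

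**Tests and Blocks.** Let $g$ be the number of nodes of $\Gamma$, including its $2n$ inputs. Let $\mathcal E$ be a multiset in $\{-1,1\}^g$ such that the coordinates of a uniformly random $e\in\mathcal E$ are uniform and 4-wise independent. Such a multiset can be computed in time $g^{O(1)}$ [1].

For $w\in\mathbb R^g$, the second moment of $e\cdot w$ is $\|w\|_2^2$ and the fourth moment is at most $3\|w\|_2^4$. The Paley–Zygmund inequality gives the first of the bounds
$$\Pr\bigl[\,|e\cdot w|\ge\tfrac12\|w\|\,\bigr]\ge\tfrac3{16},\qquad 
\Pr\bigl[\,|e^{\top}Ze'|\ge\tfrac14\|Z\|\,\bigr]\ge\tfrac9{256}. \tag{2}$$
The second holds for any matrix $Z$ and independent $e,e'$. It follows by applying the first to a row of $Z$ containing a largest entry, and then to the vector $Ze'$.

Choose a constant $t$ with $0.99^t<\gamma$, and let $K=2t/\gamma$. A *test* is a triple $(\pi,e,e')\in[K]^2\times\mathcal E\times\mathcal E$. A *block* is a sequence of $t$ tests. Let $Q$ be the number of blocks. An *answer* is a sequence $\alpha=(\alpha_1,\alpha'_1,\dots,\alpha_t,\alpha'_t)$ of integers in $[-g,g]$. There are $\Lambda=(2g+1)^{2t}$ answers.

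**The Linear System.** The variables are

- a scalar $s$ and *registers* $U^1,\dots,U^K\in\mathbb R^n$,
- a vector $w^\pi\in\mathbb R^g$ and a matrix $W^\pi\in\mathbb R^{g\times g}$ for each $\pi\in[K]^2$, and
- a *priced* variable $X_{B,\alpha}$ for each block $B$ and answer $\alpha$.

For $\pi=(i,j)$, we require that the input coordinates of $w^\pi$ equal $(U^i,U^j)$, that its output coordinate equals $s$, and that
$$W^\pi_{ll}=w^\pi_l\ \text{ for each node } l,\qquad 
w^\pi_l=s-W^\pi_{l'l''}\ \text{ for each gate } l=\mathrm{NAND}(l',l''). \tag{3}$$
For each block $B$ we require $\sum_\alpha X_{B,\alpha}=s$. If the $r$-th test of $B$ is $(\pi,e,e')$, we also require
$$\sum_\alpha \alpha_rX_{B,\alpha}=e\cdot w^\pi,\qquad 
\sum_\alpha \alpha'_rX_{B,\alpha}=e'\cdot w^\pi,\qquad 
\sum_\alpha \alpha_r\alpha'_rX_{B,\alpha}=e^\top W^\pi e'. \tag{4}$$
The system is homogeneous. Its size and its integer coefficients are polynomial in $g$.

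**Intended Solutions.** Fill the registers with vertices that are pairwise equal or adjacent, and set $s=1$. For $\pi=(i,j)$, let $w^\pi$ hold the values of the nodes of $\Gamma$ on input $(U^i,U^j)$, and let $W^\pi=w^\pi(w^\pi)^\top$. In each block, set $X_{B,\alpha}=1$ for the answer that lists the true values $e\cdot w^\pi$ and $e'\cdot w^\pi$, and set the other priced variables to $0$.

This is a solution with entries in $\{0,1\}$, which we call *intended*. We write $z(u)$ for the intended solution in which every register holds $u$.

**Lemma 9.** *If $u_A$ and $u_B$ lie in the same component, then there is a sequence of intended solutions from $z(u_A)$ to $z(u_B)$ in which any two consecutive members together have at most $(1+\gamma)Q$ nonzero priced variables.*

*Proof.* To traverse an edge $uu'$, change the registers from $u$ to $u'$ one at a time. A register is involved in at most a $2/K$-fraction of the tests. Hence each step changes the answer in at most $(2t/K)Q=\gamma Q$ blocks. ∎

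**Approximate Solutions.** Let $\eta=1/(4000g^3\Lambda)$, and let $S$ be a set of priced variables. An *approximate solution on $S$* is an assignment $z$ with $s=1$ that satisfies each equation up to an additive error of $\eta$, and in which each priced variable outside $S$ has absolute value at most $\eta$. We call $S$ *small* if $|S|\le(2-\gamma)Q$.

Round the entries of the registers of $z$ to the nearest element of $\{0,1\}$, breaking ties upwards, and call the results $\hat U^1,\dots,\hat U^K$. A vertex $u$ is a *center* of $z$ if $\Gamma(u,\hat U^j)=1$ for more than $K/2$ indices $j$. Two majorities intersect, so any two centers of $z$ have distance at most $2$ in $G$. Clearly $u$ is a center of $z(u)$.

**Lemma 10.** *Let $z$ and $\tilde z$ be approximate solutions on $S$, possibly equal. Then $|S|\ge Q$. If $S$ is small, then $z$ and $\tilde z$ have a common center.*

*Proof.* Every block has a variable in $S$, since otherwise $1\le(\Lambda+1)\eta$. Hence $|S|\ge Q$.

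Now let $S$ be small. Then at least $\gamma Q$ blocks have exactly one variable in $S$. Call a test *pinned* if it occurs in such a block. If $\varrho$ is the fraction of pinned tests, then $\varrho^t\ge\gamma$, so $\varrho>0.99$.

Consider a block $B$ whose only variable in $S$ is $X_{B,\alpha}$, and let $(\pi,e,e')$ be its $r$-th test. We have $|X_{B,\alpha}-1|\le\Lambda\eta$. The coefficients in (4) have absolute value at most $g^2$. Therefore $e\cdot w^\pi$, $e'\cdot w^\pi$ and $e^\top W^\pi e'$ differ from $\alpha_r$, $\alpha'_r$ and $\alpha_r\alpha_r'$, respectively, by at most
$$\zeta:=2g^2\Lambda\eta=\frac1{2000g}.$$
The same holds in $\tilde z$, with the same answer $\alpha$. So every pinned test satisfies
$$\bigl|e^\top\bigl(W^\pi-w^\pi(w^\pi)^\top\bigr)e'\bigr|\le\zeta+2g\zeta+\zeta^2\le\tfrac1{500},\qquad 
|e\cdot(w^\pi-\tilde w^\pi)|\le\tfrac1{1000}. \tag{5}$$

Call $\pi$ *good* if $\|W^\pi-w^\pi(w^\pi)^\top\|<0.01$ and $\|w^\pi-\tilde w^\pi\|<0.01$. If $\pi$ is not good, then by (2) and (5) at least a $9/256$-fraction of its tests are not pinned. Thus the fraction of pairs that are not good is below $0.01\cdot256/9<1/2$.

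Let $\pi=(i,j)$ be good and write $w=w^\pi$. By (3) we have $|w_l^2-w_l|\le0.011$, so $w_l$ is within $0.022$ of some $\hat w_l\in\{0,1\}$. For each gate, (3) gives
$$|\hat w_l-(1-\hat w_{l'}\hat w_{l''})|\le0.022+0.011+(2\cdot0.022+0.022^2)<1.$$
The left side is an integer, so it vanishes. Likewise, the output coordinate of $\hat w$ is $1$. Hence $\hat w$ is an accepting computation of $\Gamma$. In both $z$ and $\tilde z$, the registers $i$ and $j$ are within $0.04$ of its input. They therefore have the same roundings in both assignments, and $\Gamma(\hat U^i,\hat U^j)=1$.

For some $i$, more than half of the pairs $(i,j)$ are good. Then $\hat U^i$ is a common center. ∎

### 8.3 Gadgets and Constraints

#### 8.3.1 Wires and Junctions

We first simplify the equations. Write each of them as a sum of terms $\pm z_v$ that equals zero, repeating terms according to the coefficients. Replace each term $-z_v$ by a new variable $z'$, with the new equation $z_v+z'=0$. Replace each term $+z_v$ by a new variable $z''$, with new equations $z_v+z'=0$ and $z'+z''=0$ for another new variable $z'$.

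Now every equation says that a set of variables has sum zero. Solutions of the original system extend uniquely to the new one. The left side of each original equation is a signed sum of the left sides of distinct new equations.

Number the variables $1,2,\dots$, with $s$ first. Let $n_0$ be the number of variables plus the total size of the sets just described. Put
$$R=(n_0+1)/\gamma,\qquad k=4RQ(1+2\gamma).$$
Both are integers. Let $E_1,E_2,\dots$ list the sets of the equations, followed by $R$ copies of $\{v\}$ for each priced variable $v$.

We draw lines, called *wires*, and distinguish certain points, called *junctions*. The integers $y_\nu$ are chosen in Lemma 11.

- The *main wire* of variable $v$ is the line $y=vx$.
- For $v\in E_\nu$, the point $q_{\nu,v}=(2\nu+1,\,v(2\nu+1))$ on this wire is a junction. The line through $q_{\nu,v}$ and $p_\nu=(2\nu,y_\nu)$ is a wire, called a *link* of $v$.
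- If $E_\nu$ comes from an equation, then $p_\nu$ is a junction. Otherwise it is not, and the link is called a *load* of $v$.

Each priced variable has $R$ loads, and there are $n_0$ other wires. The *marked points* are the junctions and the point $p_*=(1,1)$ on the main wire of $s$. We write wire $j$ as $y=\ell_j(x)=\sigma_jx+\beta_j$. All $\sigma_j$ and $\beta_j$ are integers.

**Lemma 11.** *In polynomial time, one can choose polynomially bounded integers $y_\nu$ such that all wires have distinct slopes and each marked point lies only on the wires prescribed above.*

*Proof.* The main wires meet only at the origin. Choose $y_1,y_2,\dots$ in order. The links through $p_\nu$ have the pairwise distinct slopes $v(2\nu+1)-y_\nu$. Their slopes, and their heights at any $x\ne2\nu+1$, are nonconstant affine functions of $y_\nu$. At $x=2\nu+1$, each of them contains only its own junction.

We must avoid that $p_\nu$ lies on an earlier wire, that a new link repeats an earlier slope, and that a new link contains a further marked point whose position is already determined. Each of these polynomially many coincidences excludes at most one value of $y_\nu$. Take the smallest positive integer that remains. ∎

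Suppose that each wire has a value. The *sum at a junction* is the sum of the values of the wires through it. The wiring has two properties.

- **(W1)** Given a solution $z$, assign $z_v$ to the main wire of $v$ and $-z_v$ to its links. Then the sum at every junction is zero.
- **(W2)** For arbitrary values of the wires, the left side of an original equation, evaluated at the values of the main wires, is a signed sum of the sums at distinct junctions.

For (W2), note that the left side of the equation $E_\nu$ is obtained by adding the sums at all $q_{\nu,v}$ and subtracting the sum at $p_\nu$.

#### 8.3.2 Probes and Walls

Let $T\ge1000$ be a polynomially bounded integer that is at least $2k$, $1/\varepsilon$, $1/\eta$, the number of wires, the number of marked points, all $|\sigma_j|$ and $|\beta_j|$, and the absolute values of all coordinates of marked points.

A *probe* at $q$ consists of the points
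$$q+T^{-121}(i,i'),\qquad i,i'\in\mathbb Z,\quad |i|,|i'|\le T^{80},$$
all with label $0$. Its *square* is $q+[-T^{-41},T^{-41}]^2$. The set of *shifts* is
$$H=\{T^{-10}(i,i'):i,i'\in[T^4]\}.$$
For a marked point $p$, let $p^-=p-(0,\tfrac12)$. The data set $D$ has three parts.

1. **Signal.** For each $h\in H$, the point $p_*+h$ has label $1$.
2. **Constraints.** For each $h\in H$, there is a probe at $p+h$ for every junction $p$, and a probe at $p^-+h$ for every marked point $p$.
3. **Walls.** The *walls* are the lines $x=iT^9$ for $i\in[T^3]$. The *sites* of a wall are its points with $y\in T^{-16}\mathbb Z$ and $|y|\le T^{24}$. There is a probe at every site whose vertical distance from all wires is at least $3T^{-4}$.

All data points are distinct. There are $T^{O(1)}$ of them, and their coordinates have numerators and denominators bounded by $T^{O(1)}$.

#### 8.3.3 Stripes

The function
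$$\varphi(r)=\mathrm{ReLU}(r+2)-\mathrm{ReLU}(r+1)-\mathrm{ReLU}(r-1)+\mathrm{ReLU}(r-2)$$
equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. The *stripe* of wire $j$ is the function $\varphi\bigl(T^4(y-\ell_j(x))\bigr)$. It uses four neurons.

For an intended solution $z$, let $\theta[z]$ be the network that sums the stripes, weighted by the values from (W1). Stripes of weight zero are omitted. This takes at most $4(n_0+RQ)<k$ neurons, and we regard $\theta[z]$ as a network of width $k$.

**Lemma 12.** *For every intended solution $z$, the network $\theta[z]$ interpolates $D$.*

*Proof.* A marked point $p$ has vertical distance $0$ or at least $1$ from each wire, and $p^-$ has vertical distance at least $1/2$. Adding a shift and moving within a square changes these distances by at most $2(T+1)T^{-6}\le T^{-4}$.

Hence the network vanishes on the data near $p^-$. On the data near $p$, it equals the sum of the values of the wires through $p$. This sum is $0$ at a junction and $1$ at $p_*$. Finally, all data points of the walls have vertical distance at least $2T^{-4}$ from all wires, so all stripes vanish there. ∎

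### 8.4 Decoding Networks with Spare Neurons

For a network $\theta$ of width $m$, let $S(\theta)$ be the set of priced variables $v$ with the following property: at least $4(R-1)$ neurons have a breakline whose slope differs by less than $1/4$ from the slope of some load of $v$. The slopes of the wires are distinct integers, so a neuron counts for at most one variable. Therefore
$$|S(\theta)|\le\frac m{4(R-1)}. \tag{6}$$
The condition on a neuron is open. Therefore
$$S(\theta)\subseteq S(\theta')\quad\text{for all $\theta'$ sufficiently close to $\theta$.} \tag{7}$$

**Lemma 13.** *If $\theta$ has width $m\le T$ and loss at most $1-\varepsilon$, then there is an approximate solution on $S(\theta)$.*

The lemma makes no assumption on the magnitude of the weights. We fix such a network and prove the lemma through five claims. Since $\sum(\bar Y-Y)^2\le\sum Y^2=T^8$, the total squared error of $\theta$ is at most $(1-\varepsilon)T^8$. Call a probe *clean* if no breakline meets its square.

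**Claim 14.** *If the probe at $q$ is clean, then $\|F_q\|\le T^{-10}$.*

*Proof.* The network agrees with $F_q$ on the probe. Let $M=T^{80}$. The mixed terms cancel by symmetry, so the squared error on the probe is
$$(2M+1)^2F_q(q)^2+(2M+1)\Bigl(\sum_{|i|\le M}i^2\Bigr)T^{-242}\|\nabla F_q\|_2^2\ \ge\ T^{160}F_q(q)^2+T^{78}\|\nabla F_q\|_2^2.$$
This is at most $T^8$, so $|F_q(q)|\le T^{-76}$ and $\|\nabla F_q\|_2\le T^{-35}$. As $\|q\|_2\le2T^{24}$, the constant coefficient has absolute value at most $T^{-76}+2T^{-11}\le T^{-10}$. ∎

Call a neuron *relevant* if its breakline meets $[-T-1,T+1]^2$ and has slope of absolute value at most $T^{11}$. The next claim sorts the relevant neurons into groups that almost cancel.

**Claim 15.** *There are pairwise disjoint sets of neurons with non-vertical breaklines, called bundles, that contain all relevant neurons. There is one possibly empty bundle $I_j$ for each wire $j$, and there are at most $m$ other bundles, called thin. They have the following properties.*

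1. *Every bundle $I$ satisfies $\|\sum_{i\in I}\kappa_i\lambda_i\|\le2T^{-10}$.*
2. *Two breaklines of one thin bundle have vertical distance at most $T^{-11}$ for $|x|\le T+1$.*
3. *A breakline of $I_j$ has vertical distance at most $1/10$ from wire $j$ for $|x|\le T+1$. Its slope differs from $\sigma_j$ by at most $T^{-12}/2$.*

*Proof.* We first select a wall. Call a breakline *steep* if it is vertical or its slope exceeds $T^{24}$ in absolute value. Points in squares of different walls differ by at least $3$ horizontally and by at most $3T^{24}$ vertically. So a steep breakline meets squares of at most one wall. Discard all walls for which this happens.

Let $d_1=2T^{-15}$ and $d_2=7T^{-4}$. Take $d\in\{d_1,d_2\}$ and two lines among the wires and the non-vertical breaklines. If their slopes differ by more than $2dT^{-9}$, then they have vertical distance at most $d$ on at most one wall. Discard that wall too.

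We have discarded at most $T+4T^2<T^3$ walls. Fix a remaining one. If two of our lines have vertical distance at most $d\in\{d_1,d_2\}$ on it, then their slopes differ by at most $2dT^{-9}$. For $|x|\le T+1$, their vertical distance is then at most
$$d+2dT^{-9}(T^{12}+T+1)\le3T^3d. \tag{8}$$

A breakline that meets a square of this wall is not steep. So it crosses the wall within $T^{-41}(1+T^{24})<T^{-16}/2$ of the center of the square. Each breakline therefore meets at most one square, and at most $m$ probes of the wall are not clean.

A *gap* is a segment between the centers of two consecutive clean probes. All wires and relevant breaklines cross the wall at heights of absolute value at most $2T^{23}$. There are clean probes above and below this range, so each of these lines crosses a gap.

The sites without a probe form one run of at most $6T^{12}+1$ sites around each wire. Different wires cross the wall at different integer heights, so there is a clean probe between any two runs. Thus there are two kinds of gap:

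- A gap without a run has length at most $(m+1)T^{-16}\le d_1$.
- A gap with a run is crossed by exactly one wire, and it has length at most $(6T^{12}+m+2)T^{-16}\le d_2$.

Group the neurons by the gap that their breakline crosses, if any. The nonempty groups of the first kind are the thin bundles, and $I_j$ is the group of the gap crossed by wire $j$. None of these breaklines is vertical, as it would coincide with the wall. Property 1 follows from (1) and Claim 14. Properties 2 and 3 follow from (8) and the bound on the slopes, because $6T^{-12}\le T^{-11}$, $21/T\le1/10$ and $14T^{-13}\le T^{-12}/2$. ∎

**Claim 16.** *There is a shift $h\in H$ such that $f_\theta(p_*+h)\ge\varepsilon/4$ and, for every marked point $p$, both $p+h$ and $p^-+h$ have Euclidean distance greater than $T^{-11}$ from all breaklines.*

*Proof.* A shift that violates the first condition contributes more than $1-\varepsilon/2$ to the squared error. Since $1-\varepsilon\le(1-\varepsilon/2)^2$, at least $\varepsilon T^8/2$ shifts satisfy the first condition.

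For one breakline and one point $p$ or $p^-$, the shifts that violate the second condition lie in a strip of width $2T^{-11}$. This strip meets every horizontal line, or else every vertical line, in an interval shorter than $T^{-10}$. So it contains at most $T^4$ shifts. In total, the second condition excludes at most $2T^6<\varepsilon T^8/2$ shifts. ∎

Fix this shift. The probes at the points $p+h$ and $p^-+h$ are clean. We now give each wire a value, which is an affine function. Let $\xi=3T^{-9}$.

**Claim 17.** *There are subsets $I'_j\subseteq I_j$ such that the functions $A_j=\sum_{i\in I'_j}\kappa_i\lambda_i$ satisfy*
$$\Bigl\|\sum_{j\text{ through }p}A_j\Bigr\|\le\xi\quad\text{for every junction }p,\qquad\text{and}\qquad\|F_{p_*+h}-A_s\|\le\xi.$$
*Here and below, $A_v$ denotes the function of the main wire of a variable $v$.*

*Proof.* For a marked point $p$, let $C_p$ be the set of neurons whose breakline meets the vertical segment from $p^-+h$ to $p+h$. Such a breakline is not vertical, as it avoids the endpoints. If its slope is $\sigma\neq0$, then its distance from $p+h$ is at most $1/(2|\sigma|)$. By Claim 16, all neurons of $C_p$ are therefore relevant, and so they lie in bundles.

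A breakline of $C_p$ crosses the segment at distance greater than $T^{-11}$ from both endpoints. By property 2, each thin bundle is either contained in $C_p$ or disjoint from it.

Now consider $I_j$. The shift changes vertical distances from wire $j$ by less than $1/10$. If $p$ is not on wire $j$, then the whole segment has vertical distance more than $2/5$ from the wire. Property 3 then gives $C_p\cap I_j=\emptyset$. If $p$ is on wire $j$, then $p^-+h$ lies below all breaklines of $I_j$, and
$$C_p\cap I_j=\{i\in I_j:\lambda_i(p+h)>0\}.$$
This set is the same for all marked points on wire $j$. Indeed, for two such points $p,p'$ and $i\in I_j$, property 3 and Claim 16 give
$$|\lambda_i(p+h)-\lambda_i(p'+h)|\le2T\cdot T^{-12}/2=T^{-11}<|\lambda_i(p+h)|.$$
Let $I'_j$ be this set, or the empty set if the wire has no marked point.

By (1), the difference $F_{p+h}-\sum_{j\text{ through }p}A_j$ consists of $F_{p^-+h}$ and the sums of at most $m$ thin bundles. Its norm is at most $(2m+1)T^{-10}$. For $p=p_*$ this gives the second assertion. For a junction we also have $\|F_{p+h}\|\le T^{-10}$, which gives the first. ∎

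It remains to show that a priced variable cannot have a noticeable value unless the network spends neurons on its loads.

**Claim 18.** *If $v$ is priced and $v\notin S(\theta)$, then $\|A_v\|\le7T^2\xi$.*

*Proof.* By property 3, all neurons in the bundles of the $R$ loads of $v$ count for $v$ in the definition of $S(\theta)$. So there are fewer than $4(R-1)$ of them. Hence two loads $j,j'$ have bundles with at most three neurons each.

One of the sets $I'_j$ and $I_j\setminus I'_j$ has at most one element. By property 1, there are a number $\kappa$ and a function $\lambda=y-\sigma x-\beta$ with $\|A_j-\kappa\lambda\|\le2T^{-10}$. Here $\lambda=\lambda_i$ for some $i\in I_j$, or else $\kappa=0$ and $\lambda=y-\ell_j(x)$. In both cases $\|\lambda\|\le T+1$ and $|\sigma-\sigma_j|\le1/4$. Claim 17, applied to the junction of this load, yields
$$\|A_v+\kappa\lambda\|\le\tfrac32\xi.$$
In the same way we obtain $\kappa'$, $\lambda'$ and $\sigma'$ from $j'$, and $|\sigma-\sigma'|\ge1/2$.

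Comparing the coefficients of $y$ and of $x$ gives $|\kappa-\kappa'|\le3\xi$ and $|\kappa\sigma-\kappa'\sigma'|\le3\xi$. Hence
$$\tfrac12|\kappa|\le|\kappa|\,|\sigma-\sigma'|\le3\xi+3\xi|\sigma'|\le3(T+2)\xi.$$
It follows that $\|A_v\|\le\frac32\xi+6(T+1)(T+2)\xi\le7T^2\xi$. ∎

*Proof of Lemma 13.* Let $q=p_*+h$. Every affine function $A$ satisfies $|A(q)|\le4\|A\|$. By Claims 16 and 17,
$$A_s(q)\ge\varepsilon/4-4\xi\ge\frac1{5T}.$$
Give wire $j$ the value $A_j(q)/A_s(q)$, and let $z$ consist of the values of the main wires of the original variables. Then $s=1$.

The sum at each junction has absolute value at most $20T\xi$. By (W2), every original equation holds up to an error of $20T^2\xi$. By Claim 18, every priced variable outside $S(\theta)$ has absolute value at most $140T^3\xi$. Both bounds are at most $420T^{-6}\le1/T\le\eta$. ∎

### 8.5 Global Construction

*Proof of Theorem 4.* Membership is Proposition 7. For hardness, we map $(\Gamma,u_A,u_B)$ to the data set $D$ and the networks $\theta_A=\theta[z(u_A)]$ and $\theta_B=\theta[z(u_B)]$ of width $k$. This takes polynomial time, and all numbers are polynomially bounded. Both networks interpolate by Lemma 12.

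Suppose first that $u_A$ and $u_B$ lie in the same component of $G$. Take the sequence from Lemma 9. The networks of two consecutive members together have at most
$$4\bigl(n_0+(1+\gamma)RQ\bigr)<k$$
features, because $n_0<\gamma R$. Lemma 8 joins them by a polygonal path of width $k$ and loss $0$. So we have a Yes-instance.

Conversely, suppose that the instance is not a No-instance. Then there is a path $\theta(\tau)$ of width $m\le(2-\varepsilon)k$ and loss at most $1-\varepsilon$ whose endpoints compute $f_{\theta_A}$ and $f_{\theta_B}$. We show that $u_A$ and $u_B$ lie in the same component. By (6), $R\ge1/\gamma$ and $7\gamma\le\varepsilon$,
$$|S(\theta(\tau))|\le\frac{(2-\varepsilon)(1+2\gamma)}{1-\gamma}\,Q\le(2-\gamma)Q.$$
So all these sets are small. By Lemma 13, we can choose an approximate solution $z_\tau$ on $S(\theta(\tau))$ for every $\tau$.

We may take $z_0=z(u_A)$. Indeed, if a priced variable is nonzero in $z(u_A)$, then $f_{\theta_A}$ fails to be differentiable along $4R$ distinct lines parallel to its loads. Each of them is a breakline of every network computing $f_{\theta_A}$, so the variable lies in $S(\theta(0))$. Likewise, we take $z_1=z(u_B)$.

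By Lemma 10, each $z_\tau$ has a center. All its centers lie in one component $G_\tau$ of $G$. If $\tau'$ is sufficiently close to $\tau$, then by (7) both $z_\tau$ and $z_{\tau'}$ are approximate solutions on the small set $S(\theta(\tau'))$. They have a common center, so $G_{\tau'}=G_\tau$. Thus $G_\tau$ is locally constant on $[0,1]$, and hence constant. It contains $u_A$ for $\tau=0$ and $u_B$ for $\tau=1$.

Finally, consider any network of width $m\le k$ and loss at most $1-\varepsilon$. Lemmas 13 and 10 and inequality (6) give
$$m\ge4(R-1)Q\ge\frac{1-\gamma}{1+2\gamma}\,k\ge(1-\varepsilon)k.$$
This is the last restriction in the theorem. ∎

## 9 Exponentially Complex Paths

We now count how often the decoded set can change along a path.

*Proof of Theorem 5.* Apply the reduction to the path graph on $0,1,\dots,2^n-1$, with $u_A=0$ and $u_B=2^n-1$. The result is a Yes-instance of size $n^{O(1)}$.

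Let $\theta(\tau)$ be a path as in the theorem, of total degree $d$, and choose the $z_\tau$ as in Section 8.5. The breakline of neuron $i$ has a slope that differs from $\sigma_j$ by less than $1/4$ if and only if
$$\bigl(a_{i,1}+(\sigma_j-\tfrac14)a_{i,2}\bigr)\bigl(a_{i,1}+(\sigma_j+\tfrac14)a_{i,2}\bigr)<0.$$
So $S(\theta)$ is determined by the signs of at most $2T^2$ linear forms in $\theta$. On a piece of degree $d'$, each form vanishes identically or has at most $d'$ zeros. Hence there are times $0=\tau_0<\dots<\tau_N=1$ with $N\le3T^2d$ such that $S(\theta(\tau))$ equals a fixed small set $S_l$ on each interval $(\tau_{l-1},\tau_l)$.

By (7), both $z_{\tau_{l-1}}$ and $z_{\tau_l}$ are approximate solutions on $S_l$. Let $u_l$ be a common center. Any two consecutive vertices of $u_A,u_1,\dots,u_N,u_B$ are centers of the same assignment, so they have distance at most $2$. Therefore
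$$2^n-1\le2(3T^2d+1),$$
and the theorem follows from $T=n^{O(1)}$. ∎

## 10 Networks with One Input

With one input, a network can be rebuilt from left to right.

*Proof of Theorem 6.* Let $x_1<\dots<x_N$ be the inputs of the data set. We consider functions on $[x_1,x_N]$. A *knot* of a continuous piecewise linear function is an interior point at which its slope changes. The *standard network* of such a function uses a constant, a multiple of $\mathrm{ReLU}(x-x_1)$, and a multiple of $\mathrm{ReLU}(x-r)$ for each knot $r$.

Fix an interpolating function $f^*$ with the fewest knots. It suffices to connect every interpolating network $\theta$ of width $k$ to the standard network of $f^*$.

On $[x_1,x_N]$, each neuron of $\theta$ is a linear combination of $1$, $\mathrm{ReLU}(x-x_1)$ and at most one further function $\mathrm{ReLU}(x-r)$. Rewrite the neurons in this way, one at a time. Consecutive networks together have at most $k+2$ features. By Lemma 8, we can therefore reach the standard network of $f=f_\theta$, which has at most $k$ knots.

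Let $f_i$ equal $f^*$ on $[x_1,x_i]$ and $f$ on $[x_i,x_N]$. These functions are continuous and interpolate, and $f_1=f$ and $f_N=f^*$. Fix $i<N$. Let $\mu$ be the number of knots of $f$ to the left of $x_i$, and let $\mu^*$ be the number of knots of $f^*$ to the left of $x_{i+1}$.

The function that follows $f$ up to $x_i$, is linear on $[x_i,x_{i+1}]$, and follows $f^*$ afterwards also interpolates. It has at most $\mu+2$ knots up to and including $x_{i+1}$. By the minimality of $f^*$, we get $\mu^*\le\mu+2$.

Every knot of $f_i$ or $f_{i+1}$ is a knot of $f^*$ to the left of $x_{i+1}$, a knot of $f$ to the right of $x_i$, or one of $x_i,x_{i+1}$. There are at most $\mu^*+(k-\mu)+2\le k+4$ such points. So the standard networks of $f_i$ and $f_{i+1}$ together have at most $k+5$ features, and Lemma 8 joins them at width $k+6$. ∎
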